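\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,hyperref}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Ot}{\tilde{O}}

\title{Decremental Hopsets via a Potential Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\beta,1+\epsilon)$-hopset of a weighted undirected graph is a set of extra edges that lets every distance be approximated within $1+\epsilon$ by a path of at most $\beta$ edges. Łącki and Nazari gave an algorithm that maintains a sparse hopset with polylogarithmic $\beta$ under edge deletions in $\Ot(mn^{\rho})$ total time. We give a short, self-contained proof of their tradeoff between size, hopbound and time. Our algorithm never runs a dynamic data structure on the hopset itself. The hopbound therefore follows from a static argument, and the dynamic stretch analysis is a single invariant.

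We obtain their bounds for every $\epsilon\ge(\log n)^{-1/6}$, in particular for every constant $\epsilon$, with no restriction on the other parameters. We also obtain them for every $\epsilon$ when $m\ge n^{1+\rho}$. For constant parameters our hopbound is constant rather than polylogarithmic. We fall short in one range: for sparser graphs and an intermediate window of subconstant $\epsilon$, our time bound is larger than theirs by a factor of at most $n^{\rho}$.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a weighted undirected graph with distance function $d$. A set $H$ of weighted edges is a \emph{$(\beta,1+\epsilon)$-hopset} of $G$ if no edge $(u,v)\in H$ is lighter than $d(u,v)$, and every connected pair $u,v$ is joined in $G\cup H$ by a path with at most $\beta$ edges and weight at most $(1+\epsilon)d(u,v)$. The number $\beta$ is the \emph{hopbound}.

Cohen \cite{Coh00} introduced hopsets for parallel shortest paths. They entered dynamic algorithms through the work of Bernstein \cite{Ber09} and of Henzinger, Krinninger and Nanongkai \cite{HKN18}, with superpolylogarithmic hopbounds. Łącki and Nazari brought the decremental hopbound down to a polylogarithm. Their algorithm has since been used for dynamic distance oracles \cite{FGNS23,DFNV24}, and we know of no other proof of their main theorem.

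\begin{theorem}[\cite{LN22}]\label{thm:LN}
Let $k\ge1$ be an integer, $\nu=1/(2^k-1)$, $2\nu<\rho<1$ and $0<\epsilon<1$. In an undirected graph with polynomial weights undergoing edge deletions, a $(\beta,1+\epsilon)$-hopset with $\Ot(n^{1+\nu})$ edges and
$\beta=\big(O(\frac{\log n}{\epsilon}(k+1/\rho))\big)^{k+1/\rho+1}$
can be maintained in expected total time $\Ot\big(\frac{\beta}{\epsilon}(m+n^{1+\nu})n^{\rho}\big)$.
\end{theorem}

We prove the following tradeoff, using nothing beyond heaps, Dijkstra's algorithm and the Chernoff bound. As in \cite{LN22}, the adversary is oblivious.

\begin{theorem}\label{thm:main}
Let $k,a,b\ge1$ be integers, $\nu=1/(2^k-1)$, $J\ge8$ and $0<\epsilon<1$. In an undirected graph with polynomial weights undergoing edge deletions, a hopset with stretch $1+\epsilon$ and hopbound $O\big(\frac{k+b}{\epsilon}\big)^{k+b-1}$ can be maintained in expected total time
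\[
\Ot\Big(J\cdot O\Big(\frac{1+\log_J n}{\epsilon}\Big)^{a}\,(m+n^{1+1/a})\,(n^{1/a}+n^{1/b})\Big).
\]
The hopset is always correct. With high probability it has $\Ot(n^{1+\nu})$ edges at all times.
\end{theorem}

\begin{corollary}\label{cor:LN}
For all values of the parameters, Theorem~\ref{thm:LN} holds with $n^{1+\rho}$ in place of $n^{1+\nu}$ in the running time. It holds exactly as stated if any one of the following is true:
\[
\textup{(a)}\ m\ge n^{1+\rho},\qquad
\textup{(b)}\ \epsilon\ge(\log n)^{-1/6},\qquad
\textup{(c)}\ \epsilon\ge n^{-\rho^4/20}\log^2 n,\qquad
\textup{(d)}\ \epsilon\le n^{-6\rho^2}.
\]
In case \textup{(c)} the hopbound improves to $O\big(\frac{k+1/\rho}{\epsilon}\big)^{k+1/\rho+1}$ and the time to $\Ot((m+n)n^{\rho})$.
\end{corollary}

Case (b) covers every constant $\epsilon$, even when $k$ and $\rho$ depend on $n$. Case (c) covers all constant choices of $k,\rho,\epsilon$, and then gives a hopbound independent of $n$.

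\paragraph{Discussion of limitations and alternative techniques.}
We do not prove Theorem~\ref{thm:LN} for all parameters. If (a)--(d) all fail, we match its size and hopbound, but our time bound is larger by a factor of up to $n^{\rho-\nu}$. The cause is that we compute distances on an auxiliary graph that is denser than the hopset, whereas \cite{LN22} compute them on the hopset itself. We could not make our invariant hold on the sparse hopset, because Case~2 in the proof of Lemma~\ref{lem:stretch} needs edges that it lacks.

Cui, Li, Miao and Wang \cite{CLMW26} recently used interior point methods to maintain decremental single-source distances in time $m^{1+o(1)}\epsilon^{-1}\log W$. For constant $\rho$, substituting their structure for our trees is a natural way to attack the missing range. That would import far more machinery than it removes, and we do not pursue it.

\subsection{Preliminaries and Notation}
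The graph has $n$ vertices and initially $m$ edges, and $n$ is larger than a suitable constant. Weights lie in $[1,W]$ with $W=n^{O(1)}$. The sequence of deletions is fixed before any random choice is made. Distances always refer to the current graph $G$, so they never decrease. We put $d(v,\emptyset)=\infty$ and $B(X,r)=\{v:d(X,v)\le r\}$.

Let $\Lambda$ be the least power of two that is at least $nW$. The \emph{scales} are the numbers $R=1,2,4,\dots,\Lambda$. Logarithms are binary unless a base is shown. The notation $\Ot$ hides factors polynomial in $\log n$ and in $k+a+b$.

\section{Overview of Our Algorithm}

\subsection{A static hopset from approximate stars}

We begin with the sampling of Thorup and Zwick \cite{TZ05,TZ06}.

\begin{definition}[Hierarchies and close pairs]
Let $q_0,\dots,q_{L-1}\in(0,1]$ satisfy $nq_0\cdots q_{L-1}\le1$. A \emph{hierarchy} with these rates is a chain $V=A_0\supseteq A_1\supseteq\dots\supseteq A_L=\emptyset$ in which, for $i<L-1$, each vertex of $A_i$ joins $A_{i+1}$ independently with probability $q_i$. A pair $(z,x)$ is \emph{$i$-close} if $z\in A_i$, $0<d(z,x)<\infty$ and $16\,d(z,x)\le d(z,A_{i+1})$.
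\end{definition}

A \emph{star edge of level $i$} joins a \emph{center} $z\in A_i$ to a \emph{leaf} $x\in V$, and has weight at least $d(z,x)$. If all close pairs have accurate star edges, a small subset of these edges is a hopset.

\begin{lemma}\label{lem:static}
Suppose we are given star edges such that, for all $i<L$, every $i$-close pair $(z,x)$ has a level-$i$ star edge of weight at most $(1+\epsilon/3)d(z,x)$. Let $H$ contain, for every $i<L$,
\begin{itemize}
\item all level-$i$ star edges whose leaf is in $A_i$, and
\item for each vertex $x$, one lightest level-$i$ star edge with leaf $x$, if there is any.
\end{itemize}
Then $H$ is a hopset with stretch $1+\epsilon$ and hopbound $O(L/\epsilon)^{L-1}$.
\end{lemma}

This is the hopset of Elkin and Neiman \cite{EN19} and of Huang and Pettie \cite{HP19}, with slack in the radii and weights. Their argument adapts directly, and we give it in full in Appendix~\ref{app:static}.

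\subsection{Maintaining the stars under deletions}

It remains to maintain star edges for the close pairs. For each scale $R$, a vertex $z\in A_i$ waits until it is far from $A_{i+1}$ compared to $R$. It then starts an approximate shortest path tree on a ball around itself. That ball can only shrink, so no vertex ever has to join the tree later.

\paragraph{Two hierarchies.}
We do this for two hierarchies. The \emph{output} hierarchy supplies the hopset through Lemma~\ref{lem:static}, and no tree reads its edges. The \emph{auxiliary} hierarchy keeps all of its star edges. Every tree, in either hierarchy, uses the auxiliary star edges of smaller scales as shortcuts, and this lets it count distance in large steps.

\paragraph{Handling insertions.}
Auxiliary edges appear over time, but our distance labels are never lowered. To show that they do not get stuck too high, we exhibit a potential $\Phi$ that never decreases with time and that no increase of a label can cross.

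\paragraph{Technical differences with earlier decremental hopsets.}
Our trees are the monotone version \cite{HKN16} of Even--Shiloach trees \cite{ES81}, with the usual rounding \cite{KS97,Ber09} built into the step size. The closest earlier work is \cite{HKN18}. From it we take the idea of joining a center to its whole ball, of starting a tree on a ball once the next level is far away, of alternating between trees and balls over growing scales, and of allowing an additive error that depends on the level of a vertex. A similar discount for centers appears in \cite{PW20}. From \cite{LN22} we take the idea that all trees share one set of shortcuts.

What we change is the following. The shortcuts are separated from the output. Clusters have fixed radii, so a prefix argument in the style of \cite{TZ05} (Lemma~\ref{lem:overlap}) replaces the growing clusters of Roditty and Zwick \cite{RZ12} used in \cite{LN22}. Finally, the joint induction of \cite{LN22} over levels, scales and time is replaced by one invariant, checked in two cases.

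\section{Decremental Hopset}

\subsection{Maintaining trees and stars}

The auxiliary hierarchy has $a$ rates, all equal to $n^{-1/a}$. The output hierarchy has $k+b$ rates $q_i=n^{-\rho_i}$, where $\rho_i=\min\{2^i\nu,1/b\}$ as in \cite{EN19}. Since $\rho_i=1/b$ for $i\ge k$, the product of these rates is at most $1/n$, as required. Put
\[
\delta=\frac{\epsilon}{9\log_J(4J\Lambda)},\qquad
\gamma=\frac{128}{\delta},\qquad
\alpha_R=1+3\delta\log_J(JR).
\]
Then $\alpha_R\le1+\epsilon/3$ for $R\le4\Lambda$, and $\gamma=O((1+\log_Jn)/\epsilon)$.

\paragraph{Trees.}
Let $G_R$ be the undirected multigraph formed by $G$ and the auxiliary star edges of scales at most $R/J$ (these are defined below). A \emph{tree} has a set $X$ of roots, a radius $R$, and a step size $\eta=R/(J\gamma^a)$. Its \emph{domain} is the ball $B(X,2R)$ at the moment the tree is started. It stores a label $\ell(v)$, initially $0$ on the domain and $\infty$ elsewhere.

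A vertex $v\notin X$ with a finite label is \emph{unsupported} if $\ell(v)<\ell(u)+w(e)$ for every edge $e=(u,v)$ of $G_R$. The only operation on a tree is \textsc{Repair} in Algorithm~\ref{alg:main}. Labels never decrease, and each changes at most $D=\lceil2J\gamma^a\rceil+1$ times.

\paragraph{Guards and stars.}
For each hierarchy, level $i$ and scale $R$, we start at the outset a tree with roots $A_{i+1}$ and radius $4R$, called the \emph{guard}. As soon as $z\in A_i$ has label $\infty$ in the guard, we start a tree with root $z$ and radius $R$, called a \emph{star}. Each $x\ne z$ with a finite label in this star gives a star edge $(z,x)$ of level $i$, scale $R$ and weight $\ell(x)$.

We call \textsc{Update} once at the start and once after each deletion. Since $J\ge8$, the guards and stars of scale $R$ read only star edges of scales at most $R/2$, which are up to date by then.

\begin{algorithm}[h]
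\caption{Maintaining the hopset.}\label{alg:main}
\DontPrintSemicolon
\SetKwProg{Fn}{Function}{}{}
\Fn{\textsc{Repair}\textup{(a tree with radius $R$ and step size $\eta$)}}{
  \While{some vertex $v$ is unsupported}{
    $\ell(v):=\ell(v)+\eta$\;
    \lIf{$\ell(v)>2R$}{$\ell(v):=\infty$}
  }
}
\Fn{\textsc{Update}}{
  \For{$R=1,2,4,\dots,\Lambda$, in both hierarchies}{
    \textsc{Repair} the guards of scale $R$, and start the stars that they call for\;
    \textsc{Repair} the stars of scale $R$, then update their star edges\;
  }
  Update the subset $H$ of the output star edges defined in Lemma~\ref{lem:static}\;
}
\end{algorithm}

\subsection{Stretch of the trees}

\begin{lemma}\label{lem:stretch}
After it is repaired, a tree with roots $X$ and radius $R$ satisfies
\begin{enumerate}[\upshape(i)]
\item $\ell(v)\ge d(X,v)$ for all $v$, and
\item $\ell(v)\le(\alpha_R-2\delta)\,d(X,v)+\delta R$ whenever $d(X,v)\le R$.
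\end{enumerate}
After scale $R$ is processed, in both hierarchies,
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{2}
\item every $i$-close pair $(z,x)$ with $R/2<d(z,x)\le R$ has a star edge of level $i$ and scale $R$ with weight at most $\alpha_R\,d(z,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, (iii) follows from (i) and (ii) for the radii $4R$ and $R$. The pair has $d(z,A_{i+1})>8R$, and finite labels in the guard are at most $8R$. By (i) the guard label of $z$ is $\infty$, so the star of $z$ has been started. Now apply (ii) to this star and use $R<2d(z,x)$.

We prove (i) and (ii) by induction on the radius. Since $4R/J<R$, we may assume (i) and (iii) for the star edges in $G_R$. Thus no edge of $G_R$ is lighter than the distance between its ends. Moreover, with $\alpha=\alpha_R-3\delta\ge1$,
\begin{equation}\label{eq:close}
\text{each auxiliary close pair with } d(z,x)\le\tfrac{R}{2J} \text{ has an edge in } G_R \text{ of weight at most } \alpha\,d(z,x).
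\end{equation}

After \textsc{Repair}, every non-root $v$ with a finite label has an edge $e=(u,v)$ with $\ell(v)\ge\ell(u)+w(e)$. Labels strictly decrease along such edges, so following them leads to a root. This proves (i).

For (ii), let $A_0,\dots,A_a$ be the auxiliary hierarchy, and let $\lambda(v)$ be the largest $i$ with $v\in A_i$. Define
\[
r_i=\eta\gamma^i,\qquad
c_i=\eta+5\sum_{j=i+1}^{a-1}r_j,\qquad
\Phi(v)=(\alpha+\delta)\,d(X,v)+c_{\lambda(v)}.
\]
Note that $r_a=R/J$, that $\alpha+2\delta\le2$, and that $\eta\le c_i\le c_0\le7r_{a-1}\le\delta R$. So $d(X,v)\le R$ implies $\Phi(v)\le2R$, and (ii) follows from the invariant
\begin{equation}\label{eq:inv}
\ell(v)\le\Phi(v)\quad\text{for every } v \text{ with } \Phi(v)\le2R.
\end{equation}
The invariant holds when the tree is started, since such a $v$ is in the domain. Deletions preserve it, since $\Phi$ cannot decrease. It remains to take an unsupported $v$ with $\Phi(v)\le2R$ and to show that $\ell(v)+\eta\le\Phi(v)$.

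Let $i=\lambda(v)$, and let $j$ be the largest index with $d(v,A_j)\le r_j$. Then $i\le j<a$ and $d(v,A_{j+1})>r_{j+1}$.

\medskip\noindent\emph{Case 1: $j>i$. We move to a higher level.}
Let $z$ be a vertex of $A_j$ nearest to $v$. Since $d(z,A_{j+1})>r_{j+1}-r_j\ge16r_j$, the pair $(z,v)$ is $j$-close. By \eqref{eq:close} it has an edge of weight at most $\alpha r_j$. Also,
\[
\Phi(z)+\alpha r_j+\eta\;\le\;(\alpha+\delta)\,d(X,v)+c_j+5r_j\;\le\;\Phi(v),
\]
because $c_j+5r_j=c_{j-1}\le c_i$. In particular \eqref{eq:inv} applies to $z$. As $v$ is unsupported, $\ell(v)+\eta\le\ell(z)+\alpha r_j+\eta\le\Phi(v)$.

\medskip\noindent\emph{Case 2: $j=i$. We take a long step towards $X$.}
On a shortest path in $G$ from $v$ to $X$, let $x$ be the last vertex with $d(v,x)\le r_{i+1}/16$. Either $x=v$ or $(v,x)$ is $i$-close. As $v$ is unsupported, \eqref{eq:close} gives
\begin{equation}\label{eq:step}
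\ell(v)\le\ell(x)+\alpha\,d(v,x).
\end{equation}
If $x\in X$ we are done, since $\ell(x)=0$ and $\eta\le c_i$. Otherwise let $y$ be the next vertex on the path. Then $\delta\,d(v,y)>\delta r_{i+1}/16=8r_i\ge c_0-c_i+2\eta$, and therefore
\begin{equation}\label{eq:gain}
\Phi(y)+\alpha\,d(v,y)+2\eta\;\le\;(\alpha+\delta)\,d(X,v)-\delta\,d(v,y)+c_0+2\eta\;\le\;\Phi(v).
\end{equation}
In particular \eqref{eq:inv} applies to $y$.

We claim that $\ell(x)\le\ell(y)+w(x,y)+\eta$. The vertex $x$ is in the domain, since $d(X,x)\le d(X,v)\le2R$. If its label was never raised, it is $0$. Otherwise consider the last time it was raised. The edge $(x,y)$ of $G$ was present then, and the label of $y$ was no larger than it is now. So the raised value was below $\ell(y)+w(x,y)+\eta$. By \eqref{eq:gain} this is at most $2R$, so the value was not replaced by $\infty$. This proves the claim.

Combining the claim with \eqref{eq:step} and \eqref{eq:gain} gives $\ell(v)+\eta\le\ell(y)+\alpha\,d(v,y)+2\eta\le\Phi(v)$.
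\end{proof}

\subsection{Running time and size}

\begin{lemma}\label{lem:overlap}
With probability at least $1-n^{-10}$, the following holds for both hierarchies, every level $i$ and every vertex $x$. Over the whole sequence of deletions, $x$ lies in the domain of $\Ot(1/q_i)$ stars of level $i$.
\end{lemma}

\begin{proof}
Fix $x$, $i$ and a scale $R$, and let $N$ be the number of such stars of scale $R$. If $i$ is the last level, then $N\le|A_i|$. This is a binomial variable with mean at most $1/q_i$, and the Chernoff bound applies.

Otherwise condition on $A_i$. The balls $B(x,2R)$ at successive times form a shrinking chain that does not depend on the sampling. Hence we can order $A_i$, before sampling $A_{i+1}$, so that each of these balls meets $A_i$ in a prefix.

Suppose the star of $z$ has $x$ in its domain. When it was started we had $d(z,x)\le2R$, and $d(z,A_{i+1})>4R$ by Lemma~\ref{lem:stretch}(ii) for the guard. At that moment $B(x,2R)$ contained $z$ and no vertex of $A_{i+1}$. So $z$ precedes all of $A_{i+1}$ in the order, and $\Pr[N\ge t]\le(1-q_i)^t$. A union bound over $x$, $i$ and the $O(\log n)$ scales finishes the proof.
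\end{proof}

\paragraph{Putting it together (proof of Theorem~\ref{thm:main}).}
By Lemma~\ref{lem:stretch}(i) and (iii), the output star edges satisfy the hypothesis of Lemma~\ref{lem:static} after every update, with $L=k+b$. This gives the stretch and the hopbound.

For the size, observe that $\rho_i\le\nu+\sum_{j<i}\rho_j$. Indeed, either some earlier $\rho_j$ equals $1/b$, or the right side equals $2^i\nu$. Hence $nq_0\cdots q_{i-1}/q_i\le n^{1+\nu}$. By the Chernoff bound, $|A_i|=\Ot(1+nq_0\cdots q_{i-1})$ with high probability. Lemma~\ref{lem:overlap} then gives $|H|\le nL+\sum_i|A_i|\cdot\Ot(1/q_i)=\Ot(n^{1+\nu})$.

For the time, let $m'$ be the number of edges that ever belong to $G$ or to an auxiliary star. Let $K$ be the largest number of trees, guards included, that ever have a common vertex in their domains. In the event of Lemma~\ref{lem:overlap},
\[
m'=m+\Ot(n^{1+1/a})\qquad\text{and}\qquad K=\Ot(n^{1/a}+n^{1/b}).
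\]
Each vertex keeps a list of the trees whose domain contains it. In each of them it keeps a heap of the values $\ell(u)+w(e)$ over its edges $e$ in $G_R$. Unsupported vertices are put in a queue for their scale and tree type, so that \textsc{Update} visits only trees in which there is work to do. The domain of a new tree is found by running Dijkstra's algorithm in $G$ up to distance $2R$, which scans only edges incident to the domain.

An edge is incident to at most $2K$ domains. In each, it causes $O(D)$ heap operations: when the tree is started, when the edge appears, disappears or changes weight, and when the label of an endpoint changes. In addition there are at most $nKD$ label changes. Each alters at most one star edge, and $H$ is kept current with one heap per leaf and level. The total time is $\Ot((m'+n)KD)$, which is the claimed bound.

Outside the event of Lemma~\ref{lem:overlap} we still have $m'=\Ot(n^2)$ and $K=\Ot(n)$, so this case adds a negligible amount to the expectation.\qed

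\section{Applications}

\subsection{The tradeoff of Łącki and Nazari}

\begin{proof}[Proof of Corollary~\ref{cor:LN}]
Write $M=k+1/\rho$ and $\beta=(CM\log n/\epsilon)^{M+1}$ for a large constant $C$. Factors $O(1)^M$, and hence factors polynomial in $M$, are absorbed by $C$. In each case we choose $a,b,J$ in Theorem~\ref{thm:main}. The size is always as required, and so is the hopbound whenever $b\le1/\rho+2$. That condition holds in every case except (b).

\smallskip\noindent\emph{The general bound and (a).} Take $a=b=\lceil1/\rho\rceil$ and $J=8$. The time is $\Ot(\beta(m+n^{1+\rho})n^{\rho})$.

\smallskip\noindent\emph{(b).} We may lower $k$ to $\lceil\log\log n\rceil$ if it is larger, since then $n^{\nu}=O(1)$ still holds. Let $t=\min\{1/\rho,\sqrt{\log n}\}$, and take $a=b=\lceil5t/2\rceil$ and $J=8n^{1/(2a)}$. Then $\log_Jn\le2a$, and $y=(k+t)/\epsilon$ is $O(\log^{2/3}n)$. Both the hopbound and the factor $O((1+\log_Jn)/\epsilon)^a$ are at most
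\[
O(y)^{k+5t/2}\le O(y)^{k+t}\cdot O(\log n)^{t}\le O(M\log n/\epsilon)^{M}.
\]
The remaining factors of the time are $\Ot((m+n)Jn^{2/a})$, and $Jn^{2/a}\le8n^{1/t}\le8\cdot2^{1/\rho}n^{\rho}$.

\smallskip\noindent\emph{(c).} Take $a=\lceil4/\rho^2\rceil$, $b=\lfloor1/\rho\rfloor+2$ and $J=8$. Then $1/a\le\rho^2/4$, and both $1/a$ and $1/b$ are at most $\rho-\rho^2/2$. Also $O(\log n/\epsilon)^a\le(\log^2n/\epsilon)^{5/\rho^2}\le n^{\rho^2/4}$. So the time is $\Ot((m+n)n^{\rho})$, and the hopbound is $O(M/\epsilon)^{M+1}$.

\smallskip\noindent\emph{(d).} Take $a=\lceil1/(2\rho)\rceil$, $b=\lceil1/\rho\rceil$ and $J=8$. The time is $\Ot(O(\log n/\epsilon)^{1/(2\rho)+1}(m+n)n^{4\rho})$. Since $n^{3\rho}\le\epsilon^{-1/(2\rho)}$, this is $\Ot(\beta(m+n)n^{\rho})$.
\end{proof}

\subsection{Multi-source shortest paths}
The multi-source bound of \cite{LN22} needs only the auxiliary hierarchy. Suppose that $\epsilon$ is constant, $m=n^{1+\Omega(1)}$, and there are $s=n^{\Omega(1)}$ sources. Take $J=8$ and a constant $a$ with $n^{1/a}\le\min\{s,m/n\}$, and run one tree for each source and each scale. By Lemma~\ref{lem:stretch}, the least label of a vertex over the trees of a source is a $(1+\epsilon)$-approximation of its distance from that source. Now $m'=\Ot(m)$, $K=\Ot(s)$ and $D=\Ot(1)$, so the expected total time is $\Ot(sm)$.

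\appendix
\section{Static Hopset Properties}\label{app:static}

\begin{proof}[Proof of Lemma~\ref{lem:static}]
Let $\alpha=1+\epsilon/3$ and $\kappa=\lceil600L/\epsilon\rceil$. Fix a shortest path of length $\Delta>0$, and put $s_i=\Delta\kappa^{i-L}$. Call a subpath \emph{$i$-clear} if its length is at most $s_i$ and all its vertices are at distance more than $40s_i$ from $A_i$.

We show for $1\le i\le L$ that the ends of any $i$-clear subpath $P$ are joined in $G\cup H$ by a walk with at most $(3\kappa)^{i-1}$ edges and weight at most $\alpha\,w(P)+300\,i\,s_i/\kappa$. The whole path is $L$-clear because $A_L=\emptyset$. So the case $i=L$ gives weight at most $(\alpha+\epsilon/2)\Delta$ and proves the lemma.

For $i=1$, the ends of $P$ coincide or form a $0$-close pair. All star edges of level $0$ are in $H$, so one edge suffices.

Now let $P$ be $(i+1)$-clear. Call a vertex \emph{covered} if it is within distance $40s_i$ of $A_i$. If $P$ has covered vertices, let $x$ and $y$ be the first and the last of them. We cross $P[x,y]$ with at most three edges, as follows.

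If $x\in A_i$, put $x'=x$. Otherwise let $z$ be a vertex of $A_i$ nearest to $x$. It has $d(z,A_{i+1})>40(s_{i+1}-s_i)\ge16\,d(z,x)$, so $(z,x)$ is $i$-close. Hence $H$ joins $x$ to some $x'\in A_i$ by an edge of weight at most $40\alpha s_i\le60s_i$. Define $y'$ in the same way. Then
\[
d(x',y')\le d(x,y)+120s_i\le2s_{i+1}
\qquad\text{and}\qquad
d(x',A_{i+1})>40s_{i+1}-60s_i\ge32s_{i+1}.
\]
So either $x'=y'$, or $(x',y')$ is $i$-close and its star edge is in $H$. The walk $x,x',y',y$ has weight at most $120s_i+\alpha(d(x,y)+120s_i)\le\alpha\,d(x,y)+280s_i$.

The vertices of $P$ outside $P[x,y]$ are uncovered; if $x$ and $y$ do not exist, this means all of $P$. Group them by $\lfloor p/s_i\rfloor\in\{0,\dots,\kappa\}$, where $p$ is the distance from the start of $P$. At most one group is split by $P[x,y]$, so we obtain at most $\kappa+2$ subpaths, each of them $i$-clear. Replace each by the walk given by induction, and keep the at most $\kappa+2$ edges of $G$ that connect consecutive parts.

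The resulting walk has at most $(\kappa+2)((3\kappa)^{i-1}+1)+3\le(3\kappa)^i$ edges. Its weight exceeds $\alpha\,w(P)$ by at most
\[
(\kappa+2)\,\frac{300\,i\,s_i}{\kappa}+280s_i\;\le\;300(i+1)s_i\;=\;\frac{300(i+1)s_{i+1}}{\kappa}.\qedhere
\]
\end{proof}

\end{document}
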